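\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\textbf{Optimal equidistribution of horocycle orbits in Wasserstein metric and for H\"older test functions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
We determine how fast the horocycle flow on a closed hyperbolic surface equidistributes when it is tested against functions of low regularity. If the first eigenvalue of the surface exceeds $1/4$, then every orbit of length $T$ is at quadratic Wasserstein distance of exact order $(\log T)^{1/2} T^{-1/2}$ from the uniform measure. Its worst case error over $\alpha$-H\"older functions has exact order $T^{-\alpha/2}$ for $\alpha<1$ and $T^{-1/2}$ for $\alpha>1$. In particular, the threshold for square root cancellation is one derivative, where the classical estimates ask for three. The rate $T^{-\alpha/2}$, which no curve of the same length can beat, holds on an arbitrary closed hyperbolic surface for all small enough $\alpha$. These results follow from matching upper and lower bounds for the Fourier coefficients of a single orbit.
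\end{abstract}

\section{Introduction}

The horocycle flow on the unit tangent bundle $M$ of a closed hyperbolic surface $S$ is the basic example of a unipotent flow. Let $xu_s$, $s \in \mathbb{R}$, denote the orbit of a point $x \in M$, and let
\[ \mu_{x,T} = \frac{1}{T} \int_0^T \delta_{x u_s} \dd s \]
be the empirical measure of an orbit segment. Furstenberg \cite{FU} proved that $\mu_{x,T}$ converges weakly to the normalized volume $\Vol$ as $T \to \infty$, uniformly in $x$. Our aim is to find the speed of this convergence in two standard metrics for weak convergence: the Wasserstein metric $W_p$ of optimal transport, and the metric $H_{\alpha}$ dual to $\alpha$-H\"older functions, $0<\alpha \le 1$. Both are defined in Section \ref{notation_section}, and $H_1=W_1$.

For smooth test functions the answer is classical, and depends on the smallest positive Laplace eigenvalue $\lambda_1$ of $S$. Burger \cite{BU} showed that if $0<\beta<1/2$ and $\beta(1-\beta) \le \lambda_1$, then
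\begin{equation}\label{burger}
\left| \int_M f \dd \mu_{x,T} - \int_M f \dd \Vol \right| \ll T^{-\beta} \| f \|_{H^3},
\end{equation}
and that $T^{-\beta}$ can be replaced by $T^{-1/2} \log T$ when $\lambda_1 \ge 1/4$. Flaminio and Forni \cite{FF} found an asymptotic expansion for $f \in H^s$, $s>3$. It shows that these exponents are optimal, and that the logarithm is not needed when $\lambda_1>1/4$. See also Bufetov and Forni \cite{BF}, Str\"ombergsson \cite{ST} and Ravotti \cite{RV}. Applying \eqref{burger} to a mollification of $f$ gives, at best, $W_1(\mu_{x,T}, \Vol) \ll T^{-1/6+\varepsilon}$ and $H_{\alpha}(\mu_{x,T}, \Vol) \ll T^{-\alpha/6+\varepsilon}$. As far as we know, the true exponents have not been determined before.

There is a simple geometric limit to what one can hope for. Since $M$ has dimension 3, the $\delta$-neighborhood of a curve of length $O(T)$ has volume $O(T\delta^2)$, so at least half of $M$ is at distance $\gg T^{-1/2}$ from the curve. Testing against the $\alpha$th power of the distance to the curve gives
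\begin{equation}\label{bestrate}
H_{\alpha} (\mu, \Vol) \gg T^{-\alpha/2} \quad \textrm{and} \quad W_p (\mu, \Vol) \gg T^{-1/2}
\end{equation}
for every probability measure $\mu$ carried by such a curve. Our first result shows that horocycle orbits miss this limit in $W_2$ by exactly the square root of a logarithm.

\begin{thm}\label{W2_theorem} Assume $\lambda_1>1/4$. For all $x \in M$ and $T \ge 2$, we have
\[ W_2 (\mu_{x,T}, \Vol) \asymp (\log T)^{1/2} T^{-1/2} \]
with implied constants depending only on $S$.
\end{thm}

An orbit of length $T$ crosses a fixed two-dimensional transversal about $T$ times. The rate in Theorem \ref{W2_theorem} is the one found by Ajtai, Koml\'os and Tusn\'ady \cite{AKT} for $T$ independent random points in dimension 2. Here it holds for every orbit and every $T$, with no averaging. For H\"older functions the geometric limit is attained.

\begin{thm}\label{holder_theorem} Let $x \in M$ and $T \ge 2$. If $0<\alpha<1$ and $(\alpha/2)(1-\alpha/2) \le \lambda_1$, then
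\[ H_{\alpha} (\mu_{x,T}, \Vol) \asymp T^{-\alpha/2} . \]
If $\alpha>1$ and $\lambda_1>1/4$, then
\[ \sup_{\| f \|_{C^{\alpha}} \le 1} \left| \int_M f \dd \mu_{x,T} - \int_M f \dd \Vol \right| \asymp T^{-1/2} . \]
The implied constants depend only on $S$ and $\alpha$.
\end{thm}

The first claim covers all $0<\alpha<1$ when $\lambda_1 \ge 1/4$, and all small enough $\alpha$ on any surface. The remaining values of $\alpha \le 1$ on surfaces with small eigenvalues are treated in Section \ref{small_section}. In the critical case $\alpha=1$, $\lambda_1>1/4$, we obtain
\[ T^{-1/2} \ll W_1(\mu_{x,T}, \Vol) \ll (\log T)^{1/2} T^{-1/2} . \]
This identifies the exponent for Lipschitz functions. We leave open whether the logarithm is needed here.

Both theorems are deduced from an estimate for the Fourier coefficients $\widehat{\mu_{x,T}}(k)$ with respect to the Laplace eigenfunctions of $M$, whose eigenvalues we denote by $\omega_k^2$.

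\begin{thm}\label{fourier_theorem} Let $0<\beta<1/2$ satisfy $\beta(1-\beta) \le \lambda_1$. For all $x \in M$, $T \ge 1$ and $\Lambda \ge 1$, we have
\begin{equation}\label{upper}
\sum_{0<\omega_k \le \Lambda} |\widehat{\mu_{x,T}}(k)|^2 \ll \frac{\Lambda^2}{T} + \left( \frac{\Lambda}{T} \right)^{2\beta},
\end{equation}
and the second term can be omitted if $\lambda_1>1/4$. Further, there are constants $c, \Lambda_0>0$ such that
\begin{equation}\label{lower}
\sum_{c\Lambda<\omega_k \le \Lambda} |\widehat{\mu_{x,T}}(k)|^2 \gg \frac{\Lambda^2}{T} \quad \textrm{whenever } \Lambda_0 \le \Lambda \le T^{2/3}.
\end{equation}
All constants depend only on $S$ and $\beta$.
\end{thm}

For a fixed curve and $\Lambda \to \infty$, growth of order $\Lambda^2$ is familiar from the Kuznecov sum formula of Zelditch \cite{ZE}. The content of Theorem \ref{fourier_theorem} is that it persists for arbitrarily long orbits. We first treat orbits of length about $\Lambda$ by geometry, and then stretch them by the geodesic flow. For the second step we use the differential equation coming from the Casimir operator, an idea due to Ratner \cite{RA} and Burger \cite{BU} that was developed in \cite{RV,ST}. We also use the recurrence behind the invariant distributions of \cite{FF}. What is new is to solve both equations for all irreducible representations together, from a starting time that depends on the spectral parameter, so that no derivatives are lost.

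Section \ref{results_section} fixes the notation and lists some further consequences. Section \ref{approach_section} collects the tools from harmonic analysis. Theorem \ref{fourier_theorem} is proved in Section \ref{fourier_section}, and all other results in Section \ref{equidistribution_section}.

\section{Notation and further results}\label{results_section}

\subsection{Notation}\label{notation_section}

The surface $S$ is connected, oriented and of curvature $-1$. Thus $M=\Gamma \backslash G$, where $G=\mathrm{PSL}_2(\mathbb{R})$ and $\Gamma$ is a torsion-free cocompact lattice. The matrices
\[ X=\frac12 \begin{pmatrix} 1&0\\0&-1 \end{pmatrix}, \quad Y=\frac12 \begin{pmatrix} 0&1\\1&0 \end{pmatrix}, \quad \Theta=\frac12 \begin{pmatrix} 0&1\\-1&0 \end{pmatrix}, \quad U=Y+\Theta, \quad V=Y-\Theta \]
act on $M$ as vector fields, and we set $a_t=\exp(tX)$, $u_s=\exp(sU)$, $v_w=\exp(wV)$. Let $\rho$ be the distance of the Riemannian metric in which $X,Y,\Theta$ are orthonormal. For probability measures $\mu,\nu$ on $M$, let
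\[ W_p(\mu,\nu) = \inf_{\pi} \left( \int \rho(x,y)^p \dd \pi(x,y) \right)^{1/p}, \qquad H_{\alpha}(\mu,\nu) = \sup_f |\mu(f)-\nu(f)| . \]
Here $\pi$ runs over the couplings of $\mu$ and $\nu$, and $f$ over the functions with $|f(x)-f(y)| \le \rho(x,y)^{\alpha}$. We write $\mu(f)=\int f \dd \mu$. The norms $\| \cdot \|_2$ and $\| \cdot \|_{H^s}$ are the $L^2(\Vol)$ and Sobolev norms.

Let $\varphi_k$, $k \ge 0$, be an orthonormal basis of eigenfunctions of $\Delta=-(X^2+Y^2+\Theta^2)$, with $\Delta \varphi_k=\omega_k^2 \varphi_k$. We call $\omega_k \ge 0$ the frequency of $\varphi_k$. Let $\mathcal{H}_{\Lambda}$ be the span of the $\varphi_k$ with $0<\omega_k \le \Lambda$. For a finite signed measure $\sigma$, put $\widehat{\sigma}(k)=\sigma(\varphi_k)$ and
\[ \| \sigma \|_{\Lambda} = \bigg( \sum_{0<\omega_k \le \Lambda} |\widehat{\sigma}(k)|^2 \bigg)^{1/2} = \sup \left\{ |\sigma(f)| : f \in \mathcal{H}_{\Lambda}, \ \| f \|_2 \le 1 \right\} . \]

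From now on, $\beta$ is a fixed number as in Theorem \ref{fourier_theorem}. The constants implied by $\ll$, $\asymp$ and $O$, and those denoted by $C$, may depend on $S$, $\alpha$ and $\beta$. They never depend on the orbit.

\subsection{Surfaces with small eigenvalues}\label{small_section}

If $\lambda_1<1/4$, then the exponent in \eqref{burger} is already achieved by functions of H\"older regularity $2\beta$.

\begin{thm}\label{small_theorem} Assume $\lambda_1=\beta(1-\beta)$ with $0<\beta<1/2$, and let $2\beta \le \alpha \le 1$. For all $x \in M$ and $T \ge 2$, we have
\[ (\log T)^{1/2} T^{-1/2} \ll W_2(\mu_{x,T}, \Vol) \ll T^{-\beta} \quad \textrm{and} \quad H_{\alpha}(\mu_{x,T}, \Vol) \ll T^{-\beta} . \]
\end{thm}

As a bound uniform in $x$, the rate $T^{-\beta}$ cannot be improved even for smooth functions \cite{FF}. The condition $\alpha \ge 2\beta$ is necessary by \eqref{bestrate}. Theorems \ref{holder_theorem} and \ref{small_theorem}, together with \eqref{bestrate} and $H_1 \ll H_{\alpha}$, thus give the optimal exponent for every $0<\alpha \le 1$ on every closed hyperbolic surface.

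\subsection{Discrepancy and density}

\begin{cor}\label{discrepancy_corollary} Let $x \in M$, $T \ge 2$ and $\gamma=\{ xu_s : 0 \le s \le T \}$.
\begin{enumerate}
\item[(i)] There is an $\alpha>0$ depending only on $S$ such that for all $R \ge 1$, the $RT^{-1/2}$-neighborhood of $\gamma$ has volume $1-O(R^{-\alpha})$.
\item[(ii)] Let $\Omega \subseteq M$ be a Borel set, and assume that the $\delta$-neighborhood of $\partial \Omega$ has volume at most $B\delta$ for all $0<\delta \le 1$. Then $|\mu_{x,T}(\Omega)-\Vol(\Omega)| \ll T^{-1/3}+T^{-\beta}$, with a constant that also depends on $B$.
\item[(iii)] If $\lambda_1>1/4$, then $\gamma$ meets every ball of radius $CT^{-1/5}$.
\end{enumerate}
\end{cor}

The scale $T^{-1/2}$ in (i) is optimal. We do not claim this for (ii) and (iii), where mollification and \eqref{burger} lead at best to the exponents $1/7$ and $1/9$.

\section{Approach}\label{approach_section}

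Section \ref{smoothing_section} relates the metrics to Fourier coefficients. Section \ref{basis_section} describes a convenient choice of the basis $\varphi_k$, and Section \ref{short_section} deals with short orbits.

\subsection{Transport metrics and Fourier coefficients}\label{smoothing_section}

Let $P_{\tau}=e^{-\tau \Delta}$ be the heat semigroup. Its kernel satisfies the standard estimate
\begin{equation}\label{heat}
\int_M \rho(x,y)^2 p_{\tau}(x,y) \dd \Vol(y) \ll \tau,
\end{equation}
hence $W_2(\mu, P_{\tau}\mu) \ll \tau^{1/2}$. Peyre \cite{PE} showed that $W_2(g \Vol, \Vol) \le 2 \| \Delta^{-1/2}(g-1) \|_2$ for any probability density $g$. Together these give the known smoothing inequality (see \cite{AST,BO})
\begin{equation}\label{smoothing}
W_2(\mu, \Vol) \ll \tau^{1/2} + \bigg( \sum_{\omega_k>0} e^{-2\tau \omega_k^2} \frac{|\widehat{\mu}(k)|^2}{\omega_k^2} \bigg)^{1/2}, \qquad \tau>0 .
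\end{equation}
In the opposite direction, a crude form of the duality argument in \cite{AST} will suffice.

\begin{lem}\label{W2lower_lemma} For any probability measure $\mu$ on $M$ and any $\Lambda \ge 1$,
\[ \bigg( \sum_{0<\omega_k \le \Lambda} \frac{|\widehat{\mu}(k)|^2}{\omega_k^2} \bigg)^{1/2} \ll W_2(\mu,\Vol) + \Lambda^3 W_2(\mu,\Vol)^2 . \]
\end{lem}

\begin{proof} Denote the left-hand side by $Z$, and let $f=\sum_{0<\omega_k \le \Lambda} \overline{\widehat{\mu}(k)} \omega_k^{-2} \varphi_k$. Then $\mu(f)-\Vol(f)=Z^2$ and $\| \nabla f \|_2=Z$. The Sobolev embedding gives $\| f \|_{C^2} \ll \| f \|_{H^4} \ll \Lambda^3 Z$. By Taylor's formula,
\[ |f(y)-f(x)| \le |\nabla f(x)| \rho(x,y) + O(\Lambda^3 Z \rho(x,y)^2) . \]
Integrate this against an optimal coupling in which $x$ has law $\Vol$ and $y$ has law $\mu$. The Cauchy--Schwarz inequality gives $Z^2 \ll Z W_2(\mu,\Vol)+\Lambda^3 Z W_2(\mu,\Vol)^2$.
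\end{proof}

For $\Lambda=2,4,8,\ldots$, let $f_{[\Lambda]}$ be the component of a function $f$ with frequencies in $(\Lambda/2,\Lambda]$. Let $f_{[1]}$ be the component with frequencies in $(0,1]$. If $f$ is smooth and $\mu$ is a probability measure, then
\begin{equation}\label{pairing}
|\mu(f)-\Vol(f)| \le \sum_{\Lambda=1,2,4,\ldots} \| f_{[\Lambda]} \|_2 \, \| \mu \|_{\Lambda} .
\end{equation}

\subsection{A basis adapted to the group}\label{basis_section}

We recall some standard facts on the decomposition of $L^2(M)$ into irreducible representations, see \cite{FF,LA}. The Casimir operator
\begin{equation}\label{casimir}
\Box = -X^2-Y^2+\Theta^2 = -X^2+X-UV
\end{equation}
commutes with $X$, $Y$ and $\Theta$, and $\Delta=\Box-2\Theta^2$. The nonconstant $\varphi_k$ can be chosen as joint eigenfunctions of $\Box$ and $\Theta$, of the following two kinds.

First, fix an orthonormal basis of Laplace eigenfunctions on $S$. Each member $\phi_0$ with eigenvalue $\lambda>0$, lifted to $M$, generates a \emph{string} of basis functions $\phi_n$, $n \in \mathbb{Z}$. With $b_n=\sqrt{\lambda+n(n+1)}$, they satisfy
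\[ \Box \phi_n=\lambda \phi_n, \quad \Theta \phi_n=in\phi_n, \quad (Y-iX)\phi_n=-ib_n \phi_{n+1}, \quad (Y+iX)\phi_n=-ib_{n-1}\phi_{n-1} . \]
The frequency of $\phi_n$ is $(\lambda+2n^2)^{1/2}$, and
\begin{equation}\label{action}
2iU\phi_n = b_n \phi_{n+1}+b_{n-1}\phi_{n-1}-2n\phi_n, \qquad 2X\phi_0=b_0(\phi_1-\phi_{-1}) .
\end{equation}
We call the string \emph{principal} with parameter $r$ if $\lambda=1/4+r^2$ with $r>0$. These parameters are bounded away from 0. The finitely many strings with $\lambda \le 1/4$ are called \emph{exceptional}.

Second, all remaining nonconstant basis functions belong to the \emph{discrete series}. Their $\Box$-eigenvalues are of the form $m(1-m)$ with an integer $m \ge 1$.

The operator $V$ preserves the $\Box$-eigenvalue and changes the weight $n$ by at most 1. Hence for $\Lambda \ge 1$ it maps $\mathcal{H}_{\Lambda}$ into $\mathcal{H}_{C\Lambda}$ with norm $O(\Lambda)$, and so
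\begin{equation}\label{Vbound}
\bigg( \sum_{0<\omega_k \le \Lambda} |\sigma(V\varphi_k)|^2 \bigg)^{1/2} \ll \Lambda \| \sigma \|_{C\Lambda} .
\end{equation}
We also need the upper bounds in the local Weyl law, on $M$ and, for first derivatives, on $S$:
\begin{equation}\label{weyl}
\sum_{\omega_k \le \Lambda} |\varphi_k(x)|^2 \ll \Lambda^3, \qquad \sum_{\textrm{strings with } \lambda \le \Lambda^2} |V\phi_0(x)|^2 \ll \Lambda^4 .
\end{equation}
By duality, these follow from the Gagliardo--Nirenberg inequalities $\| f \|_{\infty} \ll \| f \|_2^{1/4} \| f \|_{H^2}^{3/4}$ on $M$ and $\| \nabla f \|_{\infty} \ll \| f \|_{H^1}^{1/2} \| f \|_{H^3}^{1/2}$ on $S$.

\subsection{Short orbits}\label{short_section}

The geometric input is that a tube of radius $1/\Lambda$ around an orbit of length $\Lambda$ overlaps itself only a bounded number of times.

\begin{lem}\label{short_lemma} Let $\Lambda \ge 1$, let $h \in L^2(\mathbb{R})$ be supported in an interval of length $\Lambda$, and let $\sigma=\int h(s) \delta_{xu_s} \dd s$. Then $\| \sigma \|_{\Lambda} \ll \Lambda \| h \|_{L^2(\mathbb{R})}$.
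\end{lem}

\begin{proof} We may assume that the interval is $[0,\Lambda]$. By the Cauchy--Schwarz inequality, it is enough to prove
\begin{equation}\label{restriction}
\int_0^{\Lambda} |f(xu_s)|^2 \dd s \ll \Lambda^2 \| f \|_2^2, \qquad f \in \mathcal{H}_{\Lambda} .
\end{equation}
Let $I=[0,1/\Lambda]$. The one-dimensional Sobolev inequality, applied in each of the variables $t$ and $w$, gives
\begin{equation}\label{sobolev}
|f(xu_s)|^2 \ll \Lambda^2 \sum_{j,j' \in \{0,1\}} \Lambda^{-2(j+j')} \int_I \int_I \left| \partial_t^{j} \partial_w^{j'} f(xu_sa_tv_w) \right|^2 \dd t \dd w .
\end{equation}
Each derivative here is a combination, with bounded coefficients, of products of at most $j+j'$ of the fields $X,V$ applied to $f$.

With $\tau=\log \Lambda$, we have
\[ xu_sa_tv_w = (xa_{\tau}) \, u_{s/\Lambda} a_t v_{\Lambda w} \, a_{-\tau} . \]
For $(s,t,w) \in [0,\Lambda] \times I \times I$, the element $u_{s/\Lambda}a_tv_{\Lambda w}$ stays in a fixed compact subset of $G$ and determines $(s,t,w)$. As $M$ is compact, the map $(s,t,w) \mapsto xu_sa_tv_w$ therefore has bounded multiplicity on this box. The Haar measure of $G$ is comparable to $\mathrm{d}s \dd t \dd w$ there. Integrating \eqref{sobolev} over $s$ thus bounds the left-hand side of \eqref{restriction} by $C\Lambda^2 \sum_{j=0}^2 \Lambda^{-2j} \| f \|_{H^j}^2 \ll \Lambda^2 \| f \|_2^2$.
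\end{proof}

\section{Fourier coefficients of an orbit}\label{fourier_section}

\subsection{Two first order equations}

Fix $y \in M$. Let $\psi$ be either a Lipschitz function on $\mathbb{R}$ supported in $[0,1]$, or the indicator function of $[0,1]$. In the latter case $\psi'=\delta_0-\delta_1$. For $t \ge 0$, define
\[ \nu_t(f) = \int \psi(s) f(yu_sa_{-t}) \dd s = \int \psi(s) f(ya_{-t}u_{se^t}) \dd s, \]
and define $\widetilde{\nu}_t$ in the same way with $\psi'$ in place of $\psi$. Thus $\nu_t$ is a weighted average along an orbit of length $e^t$. For a given $t$, every such orbit arises from some $y$. Differentiation and integration by parts give
\[ \frac{\mathrm{d}}{\mathrm{d}t} \nu_t(f) = -\nu_t(Xf), \qquad \nu_t(Uf) = -e^{-t} \widetilde{\nu}_t(f) . \]

Suppose that $\Box f=\lambda f$, and let $J(t)=\nu_t(f)$. By \eqref{casimir}, we have $J''+J'+\lambda J=e^{-t}\widetilde{\nu}_t(Vf)$. If $q$ is either root of $q(1-q)=\lambda$, then $g_q=J'+qJ$ satisfies
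\begin{equation}\label{ode}
g_q'+(1-q)g_q = e^{-t} \widetilde{\nu}_t(Vf) .
\end{equation}
This is the first equation, and it changes the length of the orbit.

The second equation moves along a string. Let $c_n=\nu_t(\phi_n)$, take $f=\phi_0$ in the definition of $g_q$, and set
\[ e_n = b_nc_{n+1}+b_{n-1}c_{n-1}-2nc_n, \qquad z_{q,n} = b_nc_{n+1}-(n+q)c_n . \]
By \eqref{action}, we have $|e_n|=2e^{-t}|\widetilde{\nu}_t(\phi_n)|$ and $b_0c_1=e_0/2-c_0'$. Since $b_{n-1}^2=(n-q)(n-1+q)$, direct substitution shows that for all $n \in \mathbb{Z}$,
\begin{equation}\label{recurrence}
z_{q,n} = \frac{n-q}{b_{n-1}} z_{q,n-1}+e_n, \qquad z_{q,0}=\frac{e_0}{2}-g_q, \qquad z_{1-q,n}-z_{q,n}=(2q-1)c_n .
\end{equation}
For an integer $N \ge 1$, write
\[ C_N = \bigg( \sum_{|n| \le N} |c_n|^2 \bigg)^{1/2}, \qquad E_N = \bigg( \sum_{|n| \le N} |e_n|^2 \bigg)^{1/2}, \qquad A=|g_q|+|g_{1-q}| . \]
These quantities depend on the string and on $t$.

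\begin{lem}\label{principal_lemma} For a principal string with parameter $r$, we have
\begin{align}
C_N^2 &\ll r^{-2} \left( NA^2+N^2E_N^2 \right), \label{CA} \\
A^2 &\ll N C_N^2+N E_N^2 \qquad \textrm{if } r \le N, \label{AC}
\end{align}
and for $0 \le t_0 \le t$,
\begin{equation}\label{conservation}
\left| e^{t/2}A(t)-e^{t_0/2}A(t_0) \right| \le 2 \int_{t_0}^{\infty} e^{-\tau/2} |\widetilde{\nu}_{\tau}(V\phi_0)| \dd \tau .
\end{equation}
\end{lem}

\begin{proof} Here $q=1/2 \pm ir$, so $|n-q|=b_{n-1}$. The first two identities in \eqref{recurrence} give
\[ |z_{q,n}|=|g_q|+O(N^{1/2}E_N), \qquad |n| \le N . \]
As $|2q-1|=2r$, the third identity implies \eqref{CA}. If $r \le N$ and $0 \le n<N$, then $|z_{q,n}| \ll N(|c_n|+|c_{n+1}|)$. Squaring and averaging over these $n$ proves \eqref{AC}. Finally, $1-q$ has real part $1/2$, so \eqref{conservation} follows by integrating \eqref{ode}.
\end{proof}

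\subsection{The upper bound}

Let $\| \sigma \|_{\Lambda,L}$ be defined as $\| \sigma \|_{\Lambda}$, but with the principal strings of parameter $r>L$ left out of the sum. Note that $\| \sigma \|_{\Lambda,\Lambda}=\| \sigma \|_{\Lambda}$. Put
\[ \Phi(\ell) = \left( \frac{\Lambda L}{\ell} \right)^{1/2} + \frac{\Lambda^{5/4}}{\ell^{3/4}} + \left( \frac{\Lambda}{\ell} \right)^{\beta}, \]
where the last term is omitted if $\lambda_1>1/4$.

\begin{lem}\label{lipschitzweight_lemma} Let $\psi$ be supported in $[0,1]$ with Lipschitz constant $O(1)$, and let $\ell=e^t$. If $1 \le \Lambda^{1/2} \le L \le \Lambda \le \ell$, then $\| \nu_t \|_{\Lambda,L} \ll \Phi(\ell)$.
\end{lem}

\begin{proof} Cutting the orbit into pieces of length at most $R$ and applying Lemma \ref{short_lemma} to each piece, we obtain the preliminary estimate
\begin{equation}\label{trivial}
\| \nu_{\tau} \|_{CR} + \| \widetilde{\nu}_{\tau} \|_{CR} \ll R^{1/2} \qquad \textrm{whenever } 1 \le R \le e^{\tau} .
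\end{equation}
Let $N=\lceil \Lambda \rceil$. By \eqref{trivial}, the sum of $E_N(t)^2$ over all strings with $\lambda \le 2\Lambda^2$ is $O(\Lambda/\ell^2)$. Hence the terms $NE_N(t)$ have total $\ell^2$ norm
\begin{equation}\label{error}
\bigg( \sum_{\lambda \le 2\Lambda^2} N^2E_N(t)^2 \bigg)^{1/2} \ll \frac{\Lambda^{3/2}}{\ell} \le \Phi(\ell) .
\end{equation}
We treat the three parts of the basis in turn.

\medskip
\noindent\emph{Principal strings.} Let $1 \le R \le L$ and $t_0=\log R$. Apply \eqref{AC} at time $t_0$ with $\lceil R \rceil$ in place of $N$. Together with \eqref{trivial}, this gives $\sum_{r \le R} A(t_0)^2 \ll R^2$. By \eqref{Vbound} and \eqref{trivial}, we also have $\sum_{r \le R} |\widetilde{\nu}_{\tau}(V\phi_0)|^2 \ll R^3$ for $\tau \ge t_0$. Now \eqref{conservation} and Minkowski's inequality yield
\[ \ell \sum_{r \le R} A(t)^2 \ll R^3 . \]
A dyadic decomposition in $r$ turns this into $\sum_{r \le L} r^{-2}A(t)^2 \ll L/\ell$. By \eqref{CA} and \eqref{error}, we conclude that $\sum_{r \le L} C_N(t)^2 \ll \Phi(\ell)^2$.

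\medskip
\noindent\emph{Discrete series.} Let $f \in \mathcal{H}_{\Lambda}$ be a basis function with $\Box f=m(1-m)f$, and take $q=m$ in \eqref{ode}. Since $f$ and $Xf$ have mean zero, Furstenberg's theorem shows that $g_m(\tau) \to 0$ as $\tau \to \infty$. Let $t_0=\log \Lambda$. We integrate \eqref{ode} backwards from infinity, and then $J'+mJ=g_m$ forwards from $t_0$. Using $m \ge 1$, we get
\[ |g_m(\tau)| \le \int_{\tau}^{\infty} e^{-\tau'} |\widetilde{\nu}_{\tau'}(Vf)| \dd \tau', \qquad |J(t)| \le e^{t_0-t}|J(t_0)| + \int_{t_0}^t e^{\tau-t} |g_m(\tau)| \dd \tau . \]
Take the $\ell^2$ norm over all such $f$. By \eqref{Vbound} and \eqref{trivial}, the norm of $g_m(\tau)$ is $O(\Lambda^{3/2}e^{-\tau})$ for $\tau \ge t_0$, and that of $J(t_0)$ is $O(\Lambda^{1/2})$. The norm of $J(t)$ is therefore
\[ \ll \frac{\Lambda^{3/2}}{\ell} \left( 1+\log \frac{\ell}{\Lambda} \right) \ll \frac{\Lambda^{5/4}}{\ell^{3/4}} . \]

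\medskip
\noindent\emph{Exceptional strings.} There are finitely many of these, and none if $\lambda_1>1/4$. Both roots $q$ lie in $[\beta,1-\beta]$. The right-hand side of \eqref{ode} is $O(e^{-t})$, so integration from time 0 gives $|g_q(t)| \ll \ell^{-(1-q)}$.

Consider one step of the recurrence \eqref{recurrence} away from $n=0$, in either direction. The homogeneous factor is nonzero and has absolute value $1+(1/2-q)/(|n|+1)+O((|n|+1)^{-2})$. Hence for $|n| \le N$,
\[ \begin{split} |z_{q,n}| &\ll (|n|+1)^{1/2-q} |g_q| + \sum_{|j| \le |n|} \left( \frac{|n|+1}{|j|+1} \right)^{1/2-q} |e_j| \\ &\ll (|n|+1)^{1/2-q} \ell^{-(1-q)} + (|n|+1)^{1/2} E_N, \end{split} \]
where we used the Cauchy--Schwarz inequality and $q>0$. If $\lambda<1/4$, then $2q-1 \neq 0$, and the third identity in \eqref{recurrence} gives
\[ C_N \ll (N/\ell)^q+(N/\ell)^{1-q}+NE_N \ll \Phi(\ell) . \]

If $\lambda=1/4$, then $q=1/2$ and $b_n=|n+1/2|$, so $\big| |c_{n+1}|-|c_n| \big| \le |z_{q,n}|/|n+1/2|$. The equation $c_0'+c_0/2=g_q$ gives $|c_0| \ll \ell^{-1/2}\log(2\ell)$. Summing the increments, we find $|c_n| \ll \ell^{-1/2}\log(2\ell)+N^{1/2}E_N$ for $|n| \le N$. Thus
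\[ C_N \ll (\Lambda/\ell)^{1/2} \left( \log (2\Lambda)+\log(\ell/\Lambda) \right) + NE_N \ll \frac{\Lambda^{3/4}}{\ell^{1/2}} + \left( \frac{\Lambda}{\ell} \right)^{\beta} + NE_N . \]
This is $O(\Phi(\ell))$ because $L \ge \Lambda^{1/2}$.
\end{proof}

\begin{lem}\label{sharpweight_lemma} If $1 \le \Lambda^{1/2} \le L \le \Lambda \le T$, then $\| \mu_{x,T} \|_{\Lambda,L} \ll \Phi(T)$.
\end{lem}

\begin{proof} Use the piecewise linear partition of unity on $(0,T)$ with nodes $2^{-j}T$ and $T-2^{-j}T$, $j \ge 1$. The supports of its members have lengths $\ell \le T$, with $O(1)$ of them in each dyadic range. A member with $\ell \ge \Lambda$ contributes $O((\ell/T)\Phi(\ell))$ by Lemma \ref{lipschitzweight_lemma}. Every term of $\ell \Phi(\ell)$ is a positive power of $\ell$, so these contributions add up to $O(\Phi(T))$.

The sum of the other members is a bounded function supported within $O(\Lambda)$ of the endpoints. By Lemma \ref{short_lemma}, it contributes $O(\Lambda^{3/2}/T)=O(\Phi(T))$.
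\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fourier_theorem}, upper bound}] If $\Lambda \le T$, take $L=\Lambda$ in Lemma \ref{sharpweight_lemma}, and note that $\Lambda^{5/4}T^{-3/4} \le \Lambda T^{-1/2}$. If $\Lambda>T$, then Lemma \ref{short_lemma} gives $\| \mu_{x,T} \|_{\Lambda} \ll \Lambda T^{-1/2}$ directly.
\end{proof}

\subsection{The lower bound}

\begin{proof}[\textbf{Proof of Theorem \ref{fourier_theorem}, lower bound}] Let $\Lambda$ be large, $N=\lceil \Lambda \rceil$, $T_0=\Lambda^{3/2}$ and $T \ge T_0$. Let $\psi$ be the indicator function of $[0,1]$, and set $t=\log T$, $t_0=\log T_0$ and $y=xa_t$. Then $\nu_t=\mu_{x,T}$, while $\nu_{t_0}$ is the empirical measure of an orbit of length $T_0$. That orbit is too short to fill $M$ at scale $1/\Lambda$, which forces its Fourier coefficients to be large. We then carry this information from time $t_0$ to time $t$.

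Let $\tau=B^2/\Lambda^2$ with a large constant $B$. By \eqref{heat}, at least half of the mass of $P_{\tau}\nu_{t_0}$ lies within $O(\tau^{1/2})$ of the orbit, a set of volume $O(T_0\tau)$. The Cauchy--Schwarz inequality gives
\[ 1+\sum_{\omega_k>0} e^{-2\tau \omega_k^2} |\widehat{\nu_{t_0}}(k)|^2 = \| P_{\tau}\nu_{t_0} \|_2^2 \gg \frac{\Lambda^2}{B^2T_0} . \]
By \eqref{upper} and a dyadic decomposition, the terms with $\omega_k>\Lambda$ contribute $O(e^{-B^2}\Lambda^2/T_0)$. The implied constants in both estimates are independent of $B$, and $\Lambda^2/T_0=\Lambda^{1/2}$ is large. Fixing $B$ large enough, we obtain $\| \nu_{t_0} \|_{\Lambda}^2 \gg \Lambda^2/T_0$.

On the other hand, Lemma \ref{sharpweight_lemma} with $L=\varepsilon \Lambda$ shows that
\[ \| \nu_{t_0} \|_{\Lambda,\varepsilon \Lambda}^2 \ll \varepsilon \Lambda^2/T_0+\Lambda^{1/4} \]
for $\Lambda \ge \varepsilon^{-2}$. Fix a small enough $\varepsilon>0$, and let $\sum^*$ denote summation over the principal strings with $\varepsilon \Lambda<r \le \Lambda$. For large $\Lambda$, it follows that
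\[ \sum\nolimits^* C_N(t_0)^2 \gg \Lambda^2/T_0 . \]

Each $\widetilde{\nu}_{t'}$ is now a difference of two Dirac measures. So \eqref{weyl} gives, for all $t' \ge 0$,
\begin{equation}\label{endpoints}
\sum\nolimits^* E_N(t')^2 \ll e^{-2t'}\Lambda^3, \qquad \sum\nolimits^* |\widetilde{\nu}_{t'}(V\phi_0)|^2 \ll \Lambda^4 .
\end{equation}
Summing \eqref{CA} at time $t_0$ yields $\Lambda^2/T_0 \ll \Lambda^{-1}\sum^* A(t_0)^2+1$, that is,
\[ \Big( T_0 \sum\nolimits^* A(t_0)^2 \Big)^{1/2} \gg \Lambda^{3/2} . \]
By \eqref{conservation}, \eqref{endpoints} and Minkowski's inequality, the left-hand side differs from $(T\sum^* A(t)^2)^{1/2}$ by $O(\Lambda^2T_0^{-1/2})=O(\Lambda^{5/4})$. Hence $\sum^* A(t)^2 \gg \Lambda^3/T$. Finally, \eqref{AC} and \eqref{endpoints} at time $t$ give
\[ \frac{\Lambda^2}{T} \ll \sum\nolimits^* C_N(t)^2 + \frac{\Lambda^3}{T^2} . \]
The last term is negligible since $T \ge \Lambda^{3/2}$. All basis functions occurring in this sum have frequency in $(\varepsilon \Lambda, 2\Lambda]$. Replacing $\Lambda$ by $\Lambda/2$ proves \eqref{lower} with $c=\varepsilon/2$.
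\end{proof}

\section{Equidistribution of orbits}\label{equidistribution_section}

Throughout this section $\mu=\mu_{x,T}$, and sums over $\Lambda$ run over $1,2,4,\ldots$.

\begin{proof}[\textbf{Proof of Theorem \ref{W2_theorem}}] Apply \eqref{smoothing} with $\tau=1/T$, and use \eqref{upper} on each dyadic range. As $\lambda_1>1/4$, this gives
\[ W_2(\mu,\Vol)^2 \ll \frac{1}{T} + \sum_{\Lambda} e^{-\Lambda^2/(2T)} \frac{\| \mu \|_{\Lambda}^2}{\Lambda^2} \ll \frac{\log T}{T} . \]

The proof of the lower bound does not use the assumption on $\lambda_1$. By \eqref{bestrate}, we may assume that $T$ is large. The interval $(0,T^{1/12}]$ contains $\gg \log T$ disjoint intervals $(c\Lambda,\Lambda]$ to which \eqref{lower} applies. Each of them contributes $\gg 1/T$ to the sum in Lemma \ref{W2lower_lemma}, so
\[ (\log T)^{1/2}T^{-1/2} \ll W_2(\mu,\Vol)+T^{1/4}W_2(\mu,\Vol)^2 . \]
If $W_2(\mu,\Vol) \le T^{-1/4}$, then the right-hand side is at most $2W_2(\mu,\Vol)$, and the claim follows. Otherwise the claim is immediate.
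\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{holder_theorem}}] Let $0<\alpha<1$. The lower bound is \eqref{bestrate}. For the upper bound, the assumption allows us to take $\beta=\alpha/2$. Let $|f(x)-f(y)| \le \rho(x,y)^{\alpha}$. By \eqref{heat}, we have $\| f-P_{\tau}f \|_{\infty} \ll \tau^{\alpha/2}$, and consequently
\[ \| f_{[\Lambda]} \|_2 \ll \| f-P_{\Lambda^{-2}}f \|_2 \ll \Lambda^{-\alpha} . \]
Applying \eqref{pairing} to $P_{1/T}f$ and inserting \eqref{upper}, we obtain
\[ |\mu(f)-\Vol(f)| \ll T^{-\alpha/2} + \sum_{\Lambda} e^{-\Lambda^2/(4T)} \Lambda^{-\alpha} \left( \frac{\Lambda}{T^{1/2}} + \left( \frac{\Lambda}{T} \right)^{\alpha/2} \right) \ll T^{-\alpha/2} . \]

Now let $\alpha>1$, $\lambda_1>1/4$ and $\| f \|_{C^{\alpha}} \le 1$. Then $f$ is Lipschitz, so $\| f-P_{1/T}f \|_{\infty} \ll T^{-1/2}$. Also $\| f \|_{H^{\alpha'}} \ll 1$ for $\alpha'=(1+\alpha)/2$, so $\| f_{[\Lambda]} \|_2 \ll \Lambda^{-\alpha'}$. The same argument gives
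\[ |\mu(f)-\Vol(f)| \ll T^{-1/2}+\sum_{\Lambda} \Lambda^{1-\alpha'}T^{-1/2} \ll T^{-1/2} . \]

Conversely, if $T \ge \Lambda_0^{3/2}$, then \eqref{lower} provides $f \in \mathcal{H}_{\Lambda_0}$ with $\| f \|_2=1$ and $|\mu(f)| \gg T^{-1/2}$. This function has mean zero and $\| f \|_{C^{\alpha}} \ll 1$. If $T<\Lambda_0^{3/2}$, then the orbit misses a ball of radius $\gg 1$, and we use a bump function supported in that ball.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{small_theorem}}] The lower bound for $W_2$ was shown in the proof of Theorem \ref{W2_theorem}. In the upper bound for $W_2^2$ given there, the second term of \eqref{upper} adds $\sum_{\Lambda} \Lambda^{-2}(\Lambda/T)^{2\beta} \ll T^{-2\beta}$. Finally, $H_{\alpha} \ll H_{2\beta}$ because $M$ has finite diameter, and $H_{2\beta}(\mu,\Vol) \ll T^{-\beta}$ by Theorem \ref{holder_theorem}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{discrepancy_corollary}}] (i) Take $\alpha=2\beta$. Theorem \ref{holder_theorem} gives $\int \rho(y,\gamma)^{\alpha} \dd \Vol(y) \ll T^{-\alpha/2}$, and Markov's inequality finishes the proof.

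(ii) For $0<\delta \le 1$, mollification provides smooth functions $0 \le f_{\delta}^- \le \mathbf{1}_{\Omega} \le f_{\delta}^+ \le 1$ with $|\Delta f_{\delta}^{\pm}| \ll \delta^{-2}$, which agree with $\mathbf{1}_{\Omega}$ outside the $\delta$-neighborhood of $\partial \Omega$. Thus $\| f_{\delta}^{\pm}-\mathbf{1}_{\Omega} \|_2 \ll \delta^{1/2}$ and $\| \Delta f_{\delta}^{\pm} \|_2 \ll \delta^{-3/2}$.

Let $f=f_{\delta}^{\pm}$. For $\Lambda \ge 1/\delta$, we use $\| f_{[\Lambda]} \|_2 \ll \Lambda^{-2}\delta^{-3/2}$. For $\Lambda<1/\delta$, we use
\[ \| f_{[\Lambda]} \|_2 \ll \| f-f_{1/\Lambda}^+ \|_2+\Lambda^{-2}\| \Delta f_{1/\Lambda}^+ \|_2 \ll \Lambda^{-1/2} . \]
Now \eqref{pairing} and \eqref{upper} give $|\mu(\Omega)-\Vol(\Omega)| \ll \delta+\delta^{-1/2}T^{-1/2}+T^{-\beta}$. Choose $\delta=T^{-1/3}$.

(iii) Suppose $\gamma$ misses a ball of radius $\delta \le 1$. A smooth bump function $f$ supported in this ball can be chosen with $\Vol(f) \gg \delta^3$ and $\| f_{[\Lambda]} \|_2 \ll \delta^{3/2} \min \{ 1, (\delta \Lambda)^{-2} \}$. Since $\mu(f)=0$, the estimates \eqref{pairing} and \eqref{upper} give $\delta^3 \ll \delta^{1/2}T^{-1/2}$, that is, $\delta \ll T^{-1/5}$.
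\end{proof}

\end{document}
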